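\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Second-Order Bounds on $A(n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gap between the size $A(n,3)$ of an optimal binary
single-error-correcting code and the sphere packing bound is estimated from
both sides. An explicit partition of the Hamming space shows that
$A(n,3)\geq 2^n/(n+n^{0.68})$ for almost all $n$. Under Cram\'er's conjecture
the same holds for all large $n$, with any exponent above $2/3$. In the other
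direction, congruences modulo odd primes improve the Best--Brouwer bound at
every length at which it is not attained.
\end{abstract}

\section{Introduction}
The largest size of a binary code with length $n$ and minimum Hamming distance
at least $d$ is denoted by $A(n,d)$. Write $V(n,r)=\sum_{i=0}^{r}\binom{n}{i}$.
Since the spheres of radius $e$ around the codewords are disjoint,
\begin{equation}\label{sp}
A(n,2e+1)\leq \frac{2^n}{V(n,e)}.
\end{equation}
The bounds of Johnson \cite{Joh} and of Mounits, Etzion and Litsyn
\cite{MEL1,MEL2} sharpen (\ref{sp}) by counting \emph{holes}, that is, words
which lie in none of these spheres.

We ask how many holes are really needed when $e=1$. An optimal code has
\[
K(n)=\frac{2^n}{A(n,3)}-(n+1)
\]
holes per codeword. Throughout, $N=4\lfloor n/4\rfloor+4$ is the least multiple
of $4$ which exceeds $n$. Best and Brouwer \cite{BeBr} proved that
\begin{equation}\label{bb}
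A(n,3)\leq \frac{2^n}{N},
\end{equation}
and shortened Hamming codes attain (\ref{bb}) when $N$ is a power of $2$. Two
refinements for $N$ divisible by $3$ were found in \cite{MEL2}:
\begin{align}
A(n,3)&\leq \frac{2^n}{n+3+\frac{4}{n^2-3}}, && n\equiv 9\pmod{12},\label{mel9}\\
A(n,3)&\leq \frac{2^n}{n+2+\frac{8}{n+3}}, && n\equiv 10\pmod{12}.\label{mel10}
\end{align}
Counting codewords in subcubes or cosets gives further improvements; see Haas
\cite{Haas} and Tseng and Yu \cite{TsYu}.

The bounds (\ref{bb})--(\ref{mel10}) force only a bounded number of holes per
codeword, while a shortened Hamming code can have about $n$. Kabatyanskii and
Panchenko \cite{KaPa} showed that (\ref{sp}) is asymptotically tight for $e=1$,
with
\begin{equation}\label{kp}
K(n)=O\!\left(\frac{n\log\log n}{\log n}\right).
\end{equation}
\"Osterg{\aa}rd \cite{Ost} obtained the corresponding asymptotic result for
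partitions of $\F_2^n$ into codes. Recent records for short lengths are in
\cite{Mil}.

Our main result is that $K(n)\leq n^{40/59+\delta}$ for almost all $n$, for every
$\delta>0$ (Theorem~\ref{almostall}). Here ``almost all'' means all but $o(Y)$ of
the lengths up to $Y$. The codes are generalized concatenated codes \cite{Zin}.
As in \cite{Ham,KaPa}, syndromes of short binary blocks are read as symbols of an
outer Hamming code over a prime field. In those works the field must be slightly
larger than a power of $2$. We split each syndrome into two parts, which allows
an arbitrary prime.

We then extend (\ref{mel9}) and (\ref{mel10}), up to constants in the correction
terms, from the prime $3$ to every odd prime divisor of $N$
(Theorem~\ref{upper}). This part adapts to distance $4$ a method which Liu
\cite{Liu} developed for distance $6$.

These results fall short of determining the order of $K(n)$, as the two sides
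remain far apart. They also leave open whether (\ref{sp}) is asymptotically tight
for $e\geq 2$.

We identify $\F_2^a$ with the integers $0,1,\ldots,2^a-1$ through binary
expansions, and write $\oplus$ for addition in $\F_2^a$. The $i$th unit vector is
$\mathbf{e}_i$, the all-one word is $\mathbf{1}$, and $|x|$ is the weight of $x$.
We use the standard relations $A(n,3)=A(n+1,4)$ and $A(n,3)\leq 2A(n-1,3)$, and
the fact that an optimal code of distance $4$ may be taken to have even weights
\cite{MaSl}.

\section{A Partition of the Hamming Space}
We first delete a few columns from the parity-check matrix of a Hamming code, so
that a single error always moves the syndrome far, when syndromes are viewed as
integers. For $0\leq b\leq a$, let $S$ be the set of all $v\in\F_2^a$ such that
$\lfloor v/2^b\rfloor$ is not one of the numbers $2^j-1$, $0\leq j\leq a-b$. Its
size is
\begin{equation}\label{ell}
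\ell=2^a-(a-b+1)2^b .
\end{equation}

\begin{lemma}\label{far}
If $s\in\F_2^a$ and $v\in S$, then the integers $s$ and $s\oplus v$ differ by more
than $2^b$.
\end{lemma}
\begin{pf}
Put $t=\lfloor s/2^b\rfloor$ and $t'=\lfloor (s\oplus v)/2^b\rfloor$. Then
$t\oplus t'=\lfloor v/2^b\rfloor$. If $t$ and $t'$ were equal or consecutive, then
$t\oplus t'$ would have the form $2^j-1$, contrary to $v\in S$. Hence $t$ and $t'$
differ by at least $2$, and the claim follows.
\end{pf}

\begin{theorem}\label{partition}
Let $q$ be a prime, let $0\leq b\leq a$, and suppose that
$F=\lceil 2^a/q\rceil$ is at most $2^b$. Let $\ell$ be given by (\ref{ell}). For
every $n\leq q\ell$, the space $\F_2^n$ can be partitioned into at most $q^2F$
codes of minimum distance at least $3$. In particular,
\[
A(n,3)\geq \frac{2^n}{q^2F}.
\]
\end{theorem}
\begin{pf}
A partition of $\F_2^{q\ell}$ restricts to a partition of each subcube, so we may
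assume that $n=q\ell$. Index the coordinates by the pairs $(j,v)\in\F_q\times S$,
and call $j$ the block of $(j,v)$. For a word $x$, let $s_j\in\F_2^a$ be the
$\oplus$-sum of all $v$ with $x_{j,v}=1$. Write
\[
s_j=F\alpha_j+\beta_j,\qquad 0\leq\beta_j<F .
\]
Since $s_j<2^a\leq qF$, we have $0\leq\alpha_j<q$. Thus $s_j$ is determined by
$\alpha_j\in\F_q$ and $\beta_j\in\Z_F$. Define
\[
\Phi(x)=\Big(\sum_j\alpha_j,\ \sum_j j\alpha_j,\ \sum_j\beta_j\Big)
\in\F_q\times\F_q\times\Z_F .
\]
We show that one or two errors always change $\Phi$.

An error at $(j,v)$ replaces $s_j$ by $s_j\oplus v$. By Lemma~\ref{far} and
$F\leq 2^b$, it changes $\alpha_j$ by a nonzero element of $\F_q$. A single error
therefore changes the first component of $\Phi$.

Two errors at $(j,v)$ and $(j,v')$ add $v\oplus v'\neq 0$ to $s_j$ and leave the
other blocks unchanged. At least one of $\alpha_j$ and $\beta_j$ changes, and so
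the first or the third component changes.

Two errors in distinct blocks $j$ and $j'$ change $\alpha_j$ and $\alpha_{j'}$ by
nonzero elements $\gamma,\gamma'\in\F_q$. If the first two components were both
unchanged, then $\gamma+\gamma'=0$ and $j\gamma+j'\gamma'=0$. This gives
$(j-j')\gamma=0$, which is impossible.

Hence the nonempty fibers of $\Phi$ form the required partition.
\end{pf}

\noindent\underline{\emph{Example 1}}: Take $q=1543$, $a=20$ and $b=10$. Then
$F=680$ and $\ell=1037312$. For $n=q\ell=1600572416$ we obtain
$q^2F=1618977320$ codes. The largest of them has more than $98.8\%$ of the size
allowed by (\ref{sp}). The shortened Hamming code of this length has less than
$75\%$.
\medskip

For a given prime $q$, choose $q^2\leq 2^a<2q^2$ and $2q\leq 2^b<4q$. Then
$F\leq 2^b$ and $\ell=2^a-O(q\log q)$, so that
\[
q^2F\leq q2^a+q^2=q\ell+O(q^2\log q).
\]

\begin{corollary}\label{family}
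For every large prime $q$, the length $n=q\ell$ obtained in this way satisfies
$n=\Theta(q^3)$ and $K(n)=O(n^{2/3}\log n)$.
\end{corollary}

\section{Lower Bounds for Almost All Lengths}
To reach a prescribed length $n$ we need a prime just above $n/\ell$. For
$0<\theta<1$, call a positive integer $m$ \emph{$\theta$-good} if the interval
$[m,m+m^{\theta}]$ contains a prime.

\begin{lemma}\label{transfer}
Fix $0<\theta<1$. If almost all integers are $\theta$-good, then for almost all
$n$ the space $\F_2^n$ can be partitioned into
\begin{equation}\label{count}
n+O\big(n^{2/(3-\theta)}\big)
\end{equation}
codes of minimum distance at least $3$. If all large integers are $\theta$-good,
then this holds for all large $n$.
\end{lemma}
\begin{pf}
Consider the lengths $Y\leq n<2Y$, where $Y$ is large. Put $X=Y^{1/(3-\theta)}$,
and choose $a$ and $b$ so that
\[
\frac{Y}{X}\leq 2^a<\frac{2Y}{X},\qquad
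\frac{8Y}{X^2}\leq 2^b<\frac{16Y}{X^2}.
\]
Then $0\leq b\leq a$, and by (\ref{ell}),
\[
\ell=2^a\Big(1-O\Big(\frac{\log X}{X}\Big)\Big).
\]
Note that $\ell$ depends only on $Y$. The integer $m=\lceil n/\ell\rceil$ lies
between $X/2$ and $3X$.

Suppose that $m$ is $\theta$-good, and let $q$ be a prime in $[m,m+m^\theta]$. Then
$q\ell\geq n$. Since $Y/X^2=X^{1-\theta}\geq 1$, we also have
\[
F=\Big\lceil\frac{2^a}{q}\Big\rceil\leq\frac{4Y}{X^2}+1\leq 2^b .
\]
Thus Theorem~\ref{partition} applies. The number of codes is at most
\begin{align*}
q^2F&\leq q2^a+q^2
 = n\cdot\frac{q\ell}{n}\cdot\frac{2^a}{\ell}+O(X^2)\\
&= n\Big(1+O(X^{\theta-1})+O\Big(\frac{\log X}{X}\Big)\Big)+O(X^2).
\end{align*}
As $n=\Theta(X^{3-\theta})$, this is $n+O(X^2)$, which is (\ref{count}).

Each value of $m$ comes from at most $\ell$ lengths. If only $o(X)$ integers up to
$3X$ fail to be $\theta$-good, then only $o(X\ell)=o(Y)$ lengths in $[Y,2Y)$ are
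excluded. Summing over dyadic ranges proves the first statement. Under the second
hypothesis no large length is excluded.
\end{pf}

Jia \cite{Jia} proved that almost all integers are $\theta$-good for every fixed
$\theta>1/20$. Selberg \cite{Sel} proved that, under the Riemann hypothesis, this
holds for every fixed $\theta>0$. Cram\'er's conjecture \cite{Cra}, that the gap
after a prime $p$ is $O(\log^2p)$, implies that all large integers are
$\theta$-good for every fixed $\theta>0$. Since $2/(3-1/20)=40/59$,
Lemma~\ref{transfer} gives the following.

\begin{theorem}\label{almostall}
Let $\delta>0$. For almost all $n$,
\[
A(n,3)\geq\frac{2^n}{n+n^{40/59+\delta}}.
\]
Under the Riemann hypothesis, $40/59$ can be replaced by $2/3$. Under Cram\'er's
conjecture, the bound with $2/3$ holds for all large $n$.
\end{theorem}

Here $40/59<0.678$, whereas (\ref{kp}) saves less than a factor $\log n$ over
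$K(n)=O(n)$. Since the codes form a partition, the denominators in
Theorem~\ref{almostall} also bound the chromatic number of the square of the
$n$-cube, which is the quantity studied in \cite{Ost}.

\section{Upper Bounds from Congruences}
We now show that a code which comes close to (\ref{bb}) must deviate from the
extremal structure in every sphere of a certain radius. The integer residual $w$
below, its second moment estimate and the reduction modulo $p$ follow
\cite[Sections 3.1 and 4.1]{Liu}. The polynomials are those behind (\ref{bb}).

Let $n\geq 4$ be even and put $L=n+1$. Let $\cE$ be the group of even-weight words
of length $L$, and let $\Ex$ and $\Pr$ refer to the uniform distribution on $\cE$.
Take a code $\cC\subseteq\cE$ of distance at least $4$ and size $A(n,3)$, with
indicator function $f$. Put
\[
\rho=\Ex f=\frac{A(n,3)}{2^n},\qquad \eta=1-N\rho .
\]
For a function $g$ on $\cE$, define
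\begin{align*}
(\tau_i g)(x)&=g(x+\mathbf{1}+\mathbf{e}_i),\qquad B=\sum_{i=1}^{L}\tau_i,\\
(Dg)(x)&=\sum_{|y|=2}g(x+y).
\end{align*}
The $\tau_i$ are well defined because $L$ is odd. They are commuting involutions,
and $B^2=L+2D$. The characters of $\cE$ are the functions $(-1)^{\xi\cdot x}$ with
$|\xi|$ even. The eigenvalue of $B$ on such a character is
$\lambda_\xi=L-2|\xi|$. It is congruent to $L$ modulo $4$ and lies in $[2-L,L]$.
The minimum distance of $\cC$ gives
\begin{equation}\label{local}
Bf\leq 1,\qquad Df\leq\frac{L-1}{2},\qquad Df=0\ \text{ on }\cC .
\end{equation}
Set
\[
P(t)=\begin{cases}
(t-1)(t+1) & \text{if } n\equiv 2\pmod 4,\\
(t-1)(t+3) & \text{if } n\equiv 0\pmod 4,
\end{cases}
\]
and
\[
w=(L-1)-P(B)f .
\]
In both cases $P(L)=(L-1)N$. Therefore
\begin{equation}\label{mean}
\Ex w=(L-1)\eta .
\end{equation}

\begin{lemma}\label{sparse}
If $n\equiv2\pmod 4$, then $\Pr(w\neq0)\leq n\eta/2$. If $n\equiv0\pmod 4$, then
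$\Pr(w\neq0)\leq n^2\eta/4$.
\end{lemma}
\begin{pf}
In the first case $w=(L-1)(1-f)-2Df$. This is an even integer, and it is
nonnegative by (\ref{local}). The claim follows from (\ref{mean}).

In the second case
\[
w=(L-1)-(L-3)f-2Df-2Bf .
\]
This is again an even integer, and on $\cC$ it equals $2-2Bf\geq0$. Every
eigenvalue $\lambda_\xi$ is congruent to $1$ modulo $4$ and lies in $[2-L,L]$, so
$0\leq P(\lambda_\xi)\leq P(L)$. Let $\hat f(\xi)=\Ex[f(x)(-1)^{\xi\cdot x}]$. By
Parseval's identity and $fw\geq0$,
\begin{align*}
\sum_{\xi\neq0}P(\lambda_\xi)\hat f(\xi)^2
&=\Ex[f\,(L-1-w)]-P(L)\rho^2\\
&\leq\rho\big(L-1-P(L)\rho\big)=\rho\,\Ex w .
\end{align*}
Consequently,
\begin{align*}
\Ex w^2&=(\Ex w)^2+\sum_{\xi\neq0}P(\lambda_\xi)^2\hat f(\xi)^2\\
&\leq \Ex w\,\big(\Ex w+P(L)\rho\big)=(L-1)^2\eta .
\end{align*}
Since $w^2\geq4$ wherever $w\neq0$, the lemma follows.
\end{pf}

\begin{lemma}\label{dense}
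If an odd prime $p$ divides $N$, then $\Pr(w\neq0)\geq 1/V(L,p-2)$.
\end{lemma}
\begin{pf}
The $\tau_i$ commute and satisfy $\tau_i^p=\tau_i$. Hence $B^p\equiv B\pmod p$ as
operators on integer-valued functions.

The two roots of $P$ are distinct modulo $p$. So there is an integer polynomial
$u$ of degree $p-2$ with $u(t)P(t)\equiv t^p-t\pmod p$. Since $p$ divides $N$, the
number $L$ is congruent to the root of $P$ other than $1$. All roots of $t^p-t$ are
simple, and therefore $(L-1)u(L)\not\equiv0\pmod p$. At every point of $\cE$,
\begin{align*}
u(B)w&=(L-1)u(L)-u(B)P(B)f\\
&\equiv(L-1)u(L)\not\equiv0\pmod p .
\end{align*}
The operator $u(B)$ is an integer combination of products of at most $p-2$ distinct
$\tau_i$. Thus $V(L,p-2)$ translates of the support of $w$ cover $\cE$.
\end{pf}

Lemmas~\ref{sparse} and~\ref{dense} bound $\eta$ from below for even $n$. For odd
$n$ we use $A(n,3)\leq2A(n-1,3)$, noting that $n$ and $n-1$ have the same $N$.
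Finally, we replace $n$ and $L$ by the larger number $N$ in the estimates.

\begin{theorem}\label{upper}
Let $p$ be an odd prime which divides $N=4\lfloor n/4\rfloor+4$. If
$n\equiv2,3\pmod4$, then
\[
A(n,3)\leq\frac{2^n}{N}\left(1-\frac{2}{N\,V(N,p-2)}\right).
\]
If $n\equiv0,1\pmod4$, then
\[
A(n,3)\leq\frac{2^n}{N}\left(1-\frac{4}{N^2\,V(N,p-2)}\right).
\]
\end{theorem}

\noindent\underline{\emph{Example 2}}: For $p=3$ the relative savings have orders
$n^{-2}$ and $n^{-3}$. These are the orders in (\ref{mel10}) and (\ref{mel9}),
which Theorem~\ref{upper} does not improve. For $p=5$ and $n\equiv19\pmod{20}$ it
gives
\[
A(n,3)\leq\frac{2^n}{n+1}\Big(1-\frac{12-o(1)}{n^4}\Big).
\]
If in addition $3\nmid n+1$, then Steiner triple systems of order $n$ exist, and
the Johnson bound reduces to (\ref{sp}).
\medskip

If $N$ is not a power of $2$, then it has an odd prime divisor $p\leq N/4$. In that
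case $V(N,p-2)\leq2^{0.812N}$ by the entropy bound for binomial sums. Moreover, the
proportion of lengths for which $N$ has no odd prime divisor below $z$ tends to $0$
as $z\to\infty$.

\begin{corollary}
If $n$ is large and $N$ is not a power of $2$, then
$A(n,3)\leq 2^n/N-2^{0.18n}$. For any function $\omega(n)\to\infty$, almost all $n$
satisfy
\[
N-n-1+n^{-\omega(n)}\leq K(n)\leq n^{0.68}.
\]
\end{corollary}

\section{Generalization for Arbitrary Distance}
The congruence of the previous section can be applied directly to the holes of an
$e$-error-correcting code.

\begin{theorem}
Let $p>e$ be an odd prime which divides $V(n,e)$, and let $\cC\subseteq\F_2^n$ have
minimum distance at least $2e+1$. Then every word is within distance $p-1$ of a
hole. Hence
\[
A(n,2e+1)\leq\frac{2^n}{V(n,e)}\left(1-\frac{1}{V(n,p-1)}\right).
\]
\end{theorem}
\begin{pf}
Let $M_i$ be the distance-$i$ matrix of the $n$-cube, and put $M=M_1$. From
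\[
MM_i=(i+1)M_{i+1}+(n-i+1)M_{i-1}
\]
and $p>e$, it follows that $\sum_{i=0}^{e}M_i\equiv s(M)\pmod p$ for some integer
polynomial $s$. Applying both sides to a constant function gives
$s(n)\equiv V(n,e)\equiv0$.

Put $\Pi=I-(M-nI)^{p-1}$. As in Lemma~\ref{dense}, $M^p\equiv M$, and so
$(M-nI)\Pi\equiv0$. Therefore $\Pi\,s(M)\equiv s(n)\Pi\equiv0$. Also, $\Pi$ fixes
the constant functions.

Let $f$ and $h$ be the indicator functions of $\cC$ and of its set of holes $\cH$.
Then $h=1-\sum_{i\leq e}M_if$, so $\Pi h\equiv1\pmod p$ at every word. The value of
$\Pi h$ at a word depends only on the values of $h$ within distance $p-1$ of that
word. This proves the first statement, and hence $|\cH|\geq2^n/V(n,p-1)$. The bound
follows from $|\cH|=2^n-|\cC|V(n,e)$.
\end{pf}

\begin{thebibliography}{99}
\bibitem{BeBr} M. R. Best and A. E. Brouwer, ``The triply shortened binary Hamming
code is optimal,'' \emph{Discrete Math.}, vol. 17, pp. 235--245, 1977.

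\bibitem{Cra} H. Cram\'er, ``On the order of magnitude of the difference between
consecutive prime numbers,'' \emph{Acta Arith.}, vol. 2, pp. 23--46, 1936.

\bibitem{Haas} W. Haas, ``On the failing cases of the Johnson bound for
error-correcting codes,'' \emph{Electron. J. Combin.}, vol. 15, R55, 2008.

\bibitem{Ham} H. O. H\"am\"al\"ainen, ``Two new binary codes with minimum distance
three,'' \emph{IEEE Trans. Inform. Theory}, vol. 34, no. 4, 1988.

\bibitem{Jia} C. Jia, ``Almost all short intervals containing prime numbers,''
\emph{Acta Arith.}, vol. 76, pp. 21--84, 1996.

\bibitem{Joh} S. M. Johnson, ``A new upper bound for error-correcting codes,''
\emph{IRE Trans. Inform. Theory}, vol. 8, pp. 203--207, 1962.

\bibitem{KaPa} G. A. Kabatyanskii and V. I. Panchenko, ``Unit sphere packings and
coverings of the Hamming space,'' \emph{Probl. Inform. Transm.}, vol. 24,
pp. 261--272, 1988.

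\bibitem{Liu} X. Liu, ``Integer convolution kernels and strict improvements of the
Delsarte linear programming bound for binary codes,'' arXiv:2612.34344, 2026.

\bibitem{MaSl} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of
Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{Mil} M. Milshtein, ``Four new single-error-correcting binary codes,''
arXiv:2610.23626, 2026.

\bibitem{MEL1} B. Mounits, T. Etzion, and S. Litsyn, ``Improved upper bounds on
sizes of codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 48, pp. 880--886, 2002.

\bibitem{MEL2} B. Mounits, T. Etzion, and S. Litsyn, ``New upper bounds on
$A(n,d)$,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2005.

\bibitem{Ost} P. R. J. \"Osterg{\aa}rd, ``On a hypercube coloring problem,''
\emph{J. Combin. Theory Ser. A}, vol. 108, pp. 199--204, 2004.

\bibitem{Sel} A. Selberg, ``On the normal density of primes in small intervals, and
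the difference between consecutive primes,'' \emph{Arch. Math. Naturvid.}, vol. 47,
pp. 87--105, 1943.

\bibitem{TsYu} P.-C. Tseng and W.-H. Yu, ``Integer projections and capacity: new
upper bounds for binary codes,'' arXiv:2612.18146, 2026.

\bibitem{Zin} V. A. Zinoviev, ``Generalized cascade codes,'' \emph{Probl. Inform.
Transm.}, vol. 12, pp. 2--9, 1976.
\end{thebibliography}

\end{document}
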